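\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\NE}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\rd}{read}

\begin{document}

\title{Non-expansive half-spaces for minimal $\mathbb{Z}^{d}$ actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $d\geq2$, every closed set of unit vectors whose convex hull contains the origin is the set of normals to the non-expansive half-spaces of a free, minimal and uniquely ergodic $\Z^d$ subshift. The condition is known to be necessary, so this answers a question of Donoso, Maass and Petite. In particular, every non-empty closed set of hyperplanes is the set of non-expansive hyperplanes of such a subshift. For $d=2$ this solves a problem of Hochman.
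\end{abstract}

\maketitle

\section{Introduction}

Let $\Z^d$, $d\geq2$, act by homeomorphisms $T^u$ on a compact metric space $X$. A set $F\subseteq\R^d$ is called expansive if there are $r,\delta>0$ such that
\[
\operatorname{dist}(T^ux,T^uy)<\delta\text{ for all }u\in\Z^d\text{ within distance }r\text{ of }F\quad\implies\quad x=y .
\]
Boyle and Lind \cite{BL} studied this notion for linear subspaces. They proved that when $X$ is infinite the non-expansive hyperplanes form a non-empty closed set, and that a proper subspace is non-expansive exactly when one of these hyperplanes contains it. Einsiedler, Lind, Miles and Ward \cite[Section 2]{ELMW} refined the picture by passing to half-spaces: a hyperplane is non-expansive if and only if at least one of its two sides is. We write
\[
\NE(X)=\{v\in S^{d-1}:\ \text{the half-space }\{u:\ip uv>0\}\text{ is not expansive}\}.
\]
This is a closed set, and it determines all the non-expansive subspaces. (In \cite{ELMW,DMP} half-spaces are labeled by the outer normal. The sign makes no difference to our statements.)

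Which sets arise in this way? For lines in the plane, Boyle and Lind realized every closed set with at least two elements. Hochman \cite{H} realized a single line of arbitrary slope, and so completed the list. Guillon and Zinoviadis then showed that shifts of finite type give precisely the effectively closed sets of lines \cite{Z}. Hochman's examples for a general closed set, like those of Boyle and Lind, are unions of subsystems with few non-expansive directions. He asked whether one can instead use an action that is transitive, or minimal, or has an ergodic measure of full support \cite[Problem 1.2]{H}.

For half-spaces there is a further restriction. Donoso, Maass and Petite proved that if $X$ is infinite then the origin lies in the convex hull of $\NE(X)$ \cite[Corollary 5.6]{DMP}; see \cite{BDP} for extensions to other groups. They asked whether every closed set with this property occurs \cite[Question 5.7]{DMP}.

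We answer both questions, in every dimension and with the same example.

\begin{thm*}
Let $d\geq2$ and let $N\subseteq S^{d-1}$ be a closed set whose convex hull contains the origin. Then there is a minimal, uniquely ergodic subshift $X$, on which $\Z^d$ acts freely, such that $\NE(X)=N$.
\end{thm*}

\begin{cor}
A subset of $S^{d-1}$ equals $\NE(X)$ for some $\Z^d$ action on an infinite compact metric space if and only if it is closed and its convex hull contains the origin.
\end{cor}

\begin{cor}
Every non-empty closed set of hyperplanes in $\R^d$ is the set of non-expansive hyperplanes of a free, minimal, uniquely ergodic subshift.
\end{cor}

For the second corollary, let $N$ consist of both unit normals of each hyperplane. The case of one line in $\R^2$ contains the main theorem of \cite{H}. Our subshifts are of Toeplitz type and have non-trivial finite factors, so we leave open the following.

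\begin{problem}
Can the subshift in the theorem be made weakly mixing?
\end{problem}

The outer structure of the proof is taken from \cite{H}, where it is compared with a construction of G\'acs \cite{G}; it is also used in \cite{Z}. One builds a sequence of systems, each simulating the next, whose non-expansive directions close in on the target. In \cite{H,Z} the simulators are reversible cellular automata, in which data is carried by moving signals. We cannot use these. If two configurations differ only near a hyperplane, then both of its sides are non-expansive. So when $N$ contains no antipodal pair, no information may be confined to a thin set.

We therefore spread each bit over a large solid polytope whose facets have normals close to $N$. Along the edges that would create unwanted directions, the bit is recomputed from other bits by a Boolean circuit. The difficulty is that arbitrarily many polytopes overlap, while the alphabet must be fixed in advance. To overcome it we multiply each polytope by a very sparse solution of a linear rule, of the kind found in Ledrappier's example \cite{L}, and add the results. Individual bits can then be recovered on chosen hyperplanes by a majority vote. The same device records where the polytopes are.

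Subshifts are non-empty and have finite alphabets. The shift is $\sigma^ux(w)=x(w+u)$. We write $|\cdot|$ for the Euclidean norm, $B(c,r)$ for the closed ball, and $N^\theta$ for the set of unit vectors at distance less than $\theta$ from $N$. A function or set is $L$-periodic if it is invariant under $L\Z^d$.

Section \ref{sec:diff} contains two lemmas on the sets where configurations differ. Section \ref{sec:main} states the properties of the simulator and describes its design. Section \ref{sec:sparse} constructs the sparse solutions, and section \ref{sec:impl} uses them to build the simulator. The theorem is proved in section \ref{sec:real}.

\section{Difference sets}\label{sec:diff}

For configurations $x,y$ let $D(x,y)=\{u\in\Z^d:x(u)\neq y(u)\}$. If $X$ is a subshift, then $v\in\NE(X)$ if and only if there are $x\neq y$ in $X$ such that $\ip\cdot v$ is bounded above on $D(x,y)$. Both lemmas below are variants of the coding arguments of \cite{BL}.

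\begin{lem}\label{lem:climb}
Let $X$ be a subshift and $\Omega\subseteq S^{d-1}\setminus\NE(X)$ a compact set. There is an $R$ such that for all $x,y\in X$, $u\in D(x,y)$ and $v\in\Omega$, some $u'\in D(x,y)$ satisfies $|u'-u|\leq R$ and $\ip{u'-u}v\geq1$.
\end{lem}

\begin{proof}
Otherwise take a counterexample for each integer $R$, translate it so that $u=0$, and pass to a limit. This gives $x,y\in X$ and $v\in\Omega$ with $0\in D(x,y)$ and $\ip\cdot v\leq1$ on $D(x,y)$, a contradiction.
\end{proof}

\begin{lem}\label{lem:hull}
Let $Y$ be a subshift, $V\supseteq\NE(Y)$ an open subset of $S^{d-1}$, and $r,\delta>0$. For all large $\rho$ the following holds. If $a,c\in\R^d$ satisfy $\ip{c-a}v<r$ for all $v\in V$, then points of $Y$ that agree on $\rho B(c,r+\delta)$ also agree on $\rho B(a,\delta)$.
\end{lem}

\begin{proof}
Take $R$ from lemma \ref{lem:climb} for the complement of $V$, and let $\rho>R^2/2\delta$. For $s\in[0,1]$ let $K_s$ be the convex hull of $B(c,r)$ and the point $a_s=(1-s)c+sa$, and put $K_s'=\rho(K_s+B(0,\delta))$. Suppose that a difference set $D$ misses $K'_0$ but meets $K'_1$. Let $s$ be least such that $K'_s$ contains a point $u\in D$. Then $s>0$ and $D$ misses the interior of $K'_s$. Hence $u/\rho=w-\delta v$, where $v$ is a unit vector and $w$ minimizes $\ip\cdot v$ on $K_s$.

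If $v\in V$ then $\ip{a_s}v>\ip cv-r$, so $w=c-rv$ and $u\in K'_0$, which is false. Thus $v\notin V$, and lemma \ref{lem:climb} gives $u'\in D$ with
\[
|u'-\rho w|^2=|u'-u-\rho\delta v|^2\leq R^2-2\rho\delta+(\rho\delta)^2<(\rho\delta)^2 .
\]
So $u'$ is interior to $K'_s$, a contradiction.
\end{proof}

\section{Main construction}\label{sec:main}

\begin{defn}\label{def:sim}
A map $\Phi:Y\to M$ between subshifts is a \emph{simulation} with scale $s>0$ if there are integers $j,L\geq1$ and $\beta\geq0$, with $L=sj$, such that
\begin{enumerate}
\item $\Phi\circ\sigma^{ju}=\sigma^{Lu}\circ\Phi$ for all $u\in\Z^d$;
\item for all $y,y'\in Y$, each of the sets $D(\Phi y,\Phi y')$ and $s\cdot D(y,y')$ lies within distance $\beta$ of the other.
\end{enumerate}
\end{defn}

Simulations are continuous and injective, and a composition of simulations is a simulation. The construction is summarized in the next proposition. Nothing else about it is needed in section \ref{sec:real}, which can be read directly after the statement.

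\begin{prop}\label{prop:main}
Let $N$ be as in the theorem and $0<\theta<1$. There is a subshift $M$ with $\NE(M)\subseteq N^\theta$, whose alphabet contains a symbol $0$, with the following property. For every subshift $Y$ with $\NE(Y)\subseteq N^{\theta/4}$ and every $r\geq1$, there is a simulation $\Phi:Y\to M$, with $s\geq2$ and with $L$ as in definition \ref{def:sim}, such that:
\begin{enumerate}
\item[(a)] If $t\in\Z^d\setminus L\Z^d$ and $y,y'\in Y$, then $D(\Phi y,\sigma^t\Phi y')$ meets every half-space.
\item[(b)] There is an $L$-periodic set of density less than $1/r$, disjoint from $B(0,r)$, outside which every $\Phi y$ is $0$.
\item[(c)] For each $v\in N$ there are a unit vector $\ell$ with $|\ell-v|<\theta$ and a point $t\in\Z^d$ such that every $\Phi y$ is non-zero at $t$, and is $0$ at $t+w$ whenever $|w|\leq r$ and $\ip w\ell>0$.
\end{enumerate}
\end{prop}

The essential point is that $M$ does not depend on $Y$. Until the end of section \ref{sec:impl} we fix $N$ and $\theta$, and write
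\[
U=N^\theta,\qquad V=N^{\theta/4},\qquad \varepsilon=\theta^2/1280 .
\]
The origin is interior to the convex hull of any neighborhood of $N$ in the sphere. Indeed, a non-zero linear form that is non-negative on the neighborhood would be positive on $N$.

We first choose the polytope that will hold the bits.

\begin{lem}\label{lem:poly}
There is a finite set $\LL\subseteq N^{\theta/2}$ of unit vectors with rational coordinates, containing a point at distance less than $\theta$ from each $v\in N$, such that
\[
S=\{z\in\R^d:\ip z\ell\leq1\text{ for all }\ell\in\LL\}
\]
is bounded, and $\ip zv<1$ whenever $z\in S$, $|z|\geq1+\varepsilon$ and $v\in\overline V$.
\end{lem}

\begin{proof}
Take increasing finite sets of rational unit vectors whose union is dense in $N^{\theta/2}$. The corresponding polyhedra decrease and are eventually bounded. If the last assertion failed for all of them, we would obtain in the limit $z$ and $v\in\overline V$ with $|z|\geq1+\varepsilon$, $\ip zv\geq1$, and $\ip z\cdot\leq1$ on $N^{\theta/2}$. Then $\ip z\cdot$ has a local maximum on the sphere at $v$, with value $1$. This forces $z=v$, a contradiction.
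\end{proof}

Let $\|w\|=\max_{\ell\in\LL}\ip w\ell$. This function need not be symmetric, but it is subadditive and $\|w\|\leq|w|$. Put $\Delta=\max_{z\in S}|z|$ and
\[
\mathcal Z=\{z:\|z\|=1,\ |z|\geq1+\varepsilon\}.
\]
At a boundary point of $S$ outside $\mathcal Z$ all the facets are nearly parallel, and we shall see that such points are harmless. At points of $\mathcal Z$ the bit will have to be recomputed.

Choose $0<\delta<1/10$ with $\ip zv\leq1-10\delta$ for $z\in\mathcal Z$ and $v\in V$. Choose $\kappa>0$ with $1/\kappa\in\Z$ and $\kappa\sqrt d<\delta$. We call elements of $\kappa\Z^d$ grid points. A grid point $c$ is an \emph{outpost} of a grid point $a$ if $c-a$ is within distance $\delta/2$ of $\mathcal Z$.

Now let $Y$ be a subshift with $\NE(Y)\subseteq V$. Let $\rho$ be a multiple of $1/\kappa$ that is large enough for lemma \ref{lem:hull} with $r=1-6\delta$. The \emph{block} of $y\in Y$ at a grid point $a$ is the restriction of $y$ to $\rho(a+[0,\kappa)^d)$, encoded as a binary word of fixed positive length. The blocks at grid points $a'$ with $|a'-c|\leq1-4\delta$ cover $\rho B(c,1-5\delta)$. By lemma \ref{lem:hull}, they determine the block at $a$ whenever $c$ is an outpost of $a$.

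We record these dependencies in a directed graph, the \textbf{network} of $Y$. Each node $n$ has a position $c_n\in\kappa\Z^d$ and carries a bit $\xi_n=\xi_n(y)$. There are two kinds of nodes.
\begin{itemize}
\item At each grid point $a$ there is one \emph{memory node} for each bit of the block at $a$.
\item At each grid point $c$ there is a finite acyclic circuit of \emph{gates}, each computing the NAND of its one or two parents. The inputs of the circuit are the memory nodes within distance $1-4\delta$ of $c$. For each memory node $n$ such that $c$ is an outpost of $c_n$, the circuit has an output gate carrying $1-\xi_n$, and we make this gate a parent of $n$.
\end{itemize}
We use translates of one circuit at all grid points. By copying bits through double negations, we arrange that a circuit uses each input at most once and that each gate has at most two children. The degrees of the network are then bounded independently of $Y$. Note that
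\begin{equation}\label{eq:nand}
\xi_n=1-\prod_{m\in I}\xi_m
\end{equation}
if $n$ is a gate and $I$ is the set of all its parents, and also if $n$ is a memory node and $I$ is any non-empty set of its parents. A \emph{link} is a pair $(m,n)$ in which $m$ is a parent of $n$, or a \emph{loop} $(n,n)$.

Let $K$ be a large integer, depending only on $N$ and $\theta$, which is specified in section \ref{sec:impl}. Nodes or links are \emph{equivalent} if they are translates under $K\Z^d$. Give each class of nodes a \textbf{color} $\chi(n)$, so that distinct classes at distance at most $2$ in the undirected quotient graph have different colors, and so that one class has a color $\chi_0$ used by no other. This can be done with a finite set of colors independent of $Y$. The color of a link $(m,n)$ is $(\chi(m),\chi(n))$. Inequivalent links of the same color have no class of endpoints in common.

Finally, give each class of nodes an open interval $I_n$ of permitted \textbf{radii}. For memory nodes $I_n=(1,1+\delta)$. For gates we take subintervals of $(2\delta,3\delta)$ with disjoint closures, each lying to the left of the intervals of the gate's parents. Then there is a $\mu>0$ such that, for any choice of $r_n\in I_n$,
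\begin{align}
c_n+r_nS+B(0,\mu)&\subseteq c_m+r_mS&&\text{for a gate $n$ and every parent $m$},\label{eq:gate}\\
B(c_n+r_nz,\mu)&\subseteq c_m+r_mS&&\text{for a memory node $n$, $z\in\mathcal Z$, and some parent $m$}.\label{eq:mem}
\end{align}
In \eqref{eq:gate}, either $c_m=c_n$ and $r_m-r_n$ is bounded below, or $m$ is a memory node and $r_n+\|c_n-c_m\|\leq1-\delta$. In \eqref{eq:mem}, take the parent at an outpost within $\delta/2$ of $c_n+z$; then $\|c_n+r_nz-c_m\|\leq3\delta/2$.

The simulation will write $\xi_n(y)$ on a large dilate of $c_n+r_nS$, for all $n$ at once.

\section{Sparse solutions of linear rules}\label{sec:sparse}

Fix a prime $p>d$. Let $k>p$ be another prime, which will tend to infinity, and put
\[
L=(p^k-1)/(p-1).
\]
Every prime factor of $L$ is $1\bmod k$. Hence any fixed non-zero integer is invertible modulo $L$ once $k$ is large. For $h\in\Z^d$ define
\[
J_0(h)=\sum_{t\in\F_{p^k}\setminus\{1,\dots,d\}}\ \prod_{i=1}^d(t-i)^{h_i},\qquad J(h)=-J_0((p-1)h).
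\]
These are character sums of Jacobi type, taken in characteristic $p$, and the vanishing in the next lemma is a classical computation.

\begin{lem}\label{lem:J}
The function $J$ is $L$-periodic, takes values in $\F_p$, and satisfies $J(ph)=J(h)$. If all $h_i>0$, then $J(h)=0$ when $\sum h_i<L$ and $J(h)=1$ when $\sum h_i=L$. The support of $J$ has density $O(L^{-\alpha})$, for some $\alpha\in(0,1)$ depending only on $p$ and $d$.
\end{lem}

\begin{proof}
Periodicity holds because $(p-1)L=p^k-1$. The map $t\mapsto t^p$ permutes the range of summation and fixes $1,\dots,d$, so $J_0(ph)=J_0(h)^p=J_0(h)$. If all $h_i>0$, then $J_0((p-1)h)$ is the sum over all of $\F_{p^k}$ of a monic polynomial of degree $(p-1)\sum h_i$. Such a sum is $0$ in degree less than $p^k-1$, and $-1$ in degree $p^k-1$.

Suppose that no $h_i$ is $0\bmod L$, and write each $(p-1)h_i\bmod(p^k-1)$ with $k$ digits in base $p$. Multiplication by $p$ rotates the digits. If all $d$ numbers have the digit $0$ in the same place, rotate it to the leading place. Their sum is then less than $dp^{k-1}<p^k-1$, so $J(h)=0$. Thus the support has at most $(p^d-1)^k+dL^{d-1}$ points modulo $L$, and $L\geq p^{k-1}$ gives the bound.
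\end{proof}

Call a non-singular integer $d\times d$ matrix $\Lambda$ \emph{admissible} if each of its rows, and also the negative of the sum of its rows, is a positive multiple of a vector in $U$. For a Laurent polynomial $P$ with coefficients $P_w\in\F_p$, $w\in\Z^d$, write $P(\sigma)x(u)=\sum_wP_w\,x(u+w)$.

\begin{lem}\label{lem:rel}
For admissible $\Lambda$ there is a finite set $\PP(\Lambda)$ of Laurent polynomials over $\F_p$, independent of $k$, with two properties. Each $P(\sigma)$, $P\in\PP(\Lambda)$, annihilates all the functions $u\mapsto J(\Lambda u+h)$. For each unit vector $\omega\notin U$, some $P\in\PP(\Lambda)$ has a unique exponent minimizing $\ip\cdot\omega$.
\end{lem}

\begin{proof}
Let $e_0=0$ and let $e_1,\dots,e_d$ be the standard basis. Any three of the polynomials $1,t-1,\dots,t-d$ satisfy a linear relation over $\F_p$ with non-zero coefficients. So any three of $e_0,\dots,e_d$ are the exponents of a trinomial annihilating $J_0$.

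Write $\omega=\Lambda^{\mathsf T}\omega'$. Among the numbers $\ip{e_i}{\omega'}$ choose the smallest and the two largest. This triple has a unique minimum, unless all but one of the $d+1$ numbers are minimal. In that case $\omega'$ is a positive multiple of one of $e_1,\dots,e_d,-(1,\dots,1)$, so $\omega\in U$.

It remains to move the exponents into $(p-1)\Lambda\Z^d$. Write $(p-1)|\det\Lambda|=p^an$ with $p\nmid n$, and replace each trinomial $P(X_1,\dots,X_d)$ by
\[
\prod_{z_1^n=\dots=z_d^n=1}P(z_1X_1,\dots,z_dX_d)^{p^a},
\]
with the $z_i$ in the algebraic closure of $\F_p$. This is a multiple of $P$ with coefficients in $\F_p$. Its exponents lie in $p^an\Z^d\subseteq(p-1)\Lambda\Z^d$, and its Newton polytope is a dilate of that of $P$. Replacing each exponent $(p-1)\Lambda w$ by $w$ gives $\PP(\Lambda)$.
\end{proof}

Fix an integer $\nu>d/\alpha$.

\begin{lem}\label{lem:grid}
There is a finite non-empty $E\subseteq\Z^d$ such that for all large $k$, all $h\in\Z^d$ and all integers $a\not\equiv0\bmod L$, we have $J(h+a\eta)\neq0$ for at most $|E|/3\nu$ of the vectors $\eta\in E$.
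\end{lem}

\begin{proof}
Let $G\subseteq\R^d/\Z^d$ be the set of points whose forward orbit under multiplication by $p$ avoids the open simplex $\{x_i>0,\ \sum x_i<1\}$. It is compact and forward invariant, and by ergodicity it has measure zero. By lemma \ref{lem:J}, $J(h)\neq0$ implies $h/L\in G$. Choose a real trigonometric polynomial $\psi\geq1_G$ with integral less than $1/6\nu$, and let $m$ bound the coordinates of its frequencies.

For large $k$ the number $m!\,a/L$ is not an integer. So for some $j\geq0$ the number $y=p^ja/L$ satisfies $\operatorname{dist}(m!\,y,\Z)\geq1/2p$. It follows that $\operatorname{dist}(ly,\Z)\geq1/(2p\,m!)$ for $1\leq|l|\leq m$. Let $E=\{0,\dots,n-1\}^d$. Summing geometric series, the average of $\psi(p^jh/L+y\eta)$ over $\eta\in E$ is $\int\psi+O(1/n)$, uniformly in $k$, $h$ and $a$. This average bounds the proportion in question, so any large $n$ will do.
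\end{proof}

We now consider many translates of $J$ at once. Let $b$ range over a fixed finite set. For each $k$ let $\zeta_b\in\Z^l$ be independent random vectors, each taking any given value modulo $L$ with probability $O(L^{-l})$. A \emph{wave} is a family of functions
\[
\Theta_b(u)=J(\Lambda u+A\zeta_b+h_b),
\]
where $\Lambda$ is admissible, $A$ is an integer $d\times l$ matrix of rank $d$, and $h_b\in\Z^d$ is not random. A \emph{wall system} is a family of sets
\[
H_b=\{u\in\Z^d:g(u)\equiv f(\zeta_b)+a_b\bmod L\},
\]
where $g,f$ are integer linear forms and $a_b\in\Z$ is not random. Here $h_b$ and $a_b$ may depend on $k$, but $\Lambda,A,g,f$ may not. For large $k$ the map $u\mapsto\Lambda u$ is invertible modulo $L$, so $\Theta_b$ has support of density $O(L^{-\alpha})$.

The \emph{shears} of a wave about a wall system are
\[
\Theta_b^\eta(u)=J\bigl(p^\gamma(\Lambda u+A\zeta_b+h_b)+(g(u)-f(\zeta_b)-a_b)\,\eta\bigr),\qquad\eta\in E .
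\]
Admissibility and having rank $d$ are open conditions, invariant under scaling. We may therefore fix $\gamma$, depending only on $\Lambda,A,g,f$, so large that each $\Theta^\eta$ is again a wave. Let $\maj_\eta$ denote the value taken for more than half of the $\eta\in E$, or $0$ if there is none.

\begin{lem}\label{lem:maj}
With probability tending to $1$ as $k\to\infty$, the following identity holds on $\Z^d$ for all functions $\phi_b:\Z^d\to\F_p$:
\[
\maj_\eta\sum_b\phi_b\,\Theta_b^\eta=\sum_b\phi_b\,1_{H_b}\Theta_b .
\]
\end{lem}

\begin{proof}
Say that $b$ is active at $u$ if $\Theta_b^\eta(u)\neq0$ for some $\eta$. An integer matrix of rank $d$ is surjective modulo $L$ for large $k$. So the argument of $J$ in $\Theta_b^\eta(u)$ takes each value modulo $L$ with probability $O(L^{-d})$, and $b$ is active at $u$ with probability $O(L^{-\alpha})$. These events are independent for different $b$. Hence the probability that some $u$ has $\nu$ active indices is $O(L^{d-\nu\alpha})$, which tends to $0$.

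Suppose that this does not happen, and fix $u$. If $u\in H_b$ then $\Theta_b^\eta(u)=\Theta_b(u)$ for every $\eta$, by lemma \ref{lem:J}. If $u\notin H_b$ then $\Theta_b^\eta(u)\neq0$ for at most $|E|/3\nu$ values of $\eta$, by lemma \ref{lem:grid}. So for at least two thirds of the $\eta$, all terms of the second kind vanish.
\end{proof}

\section{Implementation details}\label{sec:impl}

In this section we prove proposition \ref{prop:main}. Whenever $Y$ and its network are given, $k$ is taken large in terms of them. We shall make some random choices, and assume finitely many events whose probabilities tend to $1$ as $k\to\infty$. Implied constants may depend on $Y$. The matrices and linear forms in our waves and wall systems do not.

Let $q\geq1$ be an integer with $q\LL\subseteq\Z^d$. For each $\ell\in\LL$ choose an admissible matrix $\Lambda_\ell$ whose rows add up to $-k_\ell q\ell$, for some positive integer $k_\ell$. This is possible because, by Carath\'eodory's theorem, $-\ell$ is a sum of at most $d$ vectors in the open cone over $U$. After splitting one of them into parts and perturbing, we may take these to be exactly $d$ linearly independent rational vectors, and we then clear denominators.

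Put $Q=L/K$. We now fix $K$, so large that
\begin{equation}\label{eq:K}
|w|\leq10d\Delta Q\quad\implies\quad q|w|<L/10d^2\ \text{ and }\ |\Lambda_\ell w|<L/10d^2\text{ for all }\ell\in\LL .
\end{equation}

For each node $n$ let $C_n$ be $Qc_n$ with its coordinates rounded down. Choose $R_n$ uniformly in $QI_n\cap q^{-1}\Z$, equal on equivalent nodes and otherwise independent. Define the \emph{body} and the \emph{walls} of $n$ by
\begin{align*}
B_n&=\{u\in\Z^d:\|u-C_n\|\leq R_n\},\\
H(n,\ell,i)&=\{u\in\Z^d:q\ip{u-C_n}\ell\equiv qR_n+i\bmod L\}\qquad(\ell\in\LL,\ i\in\Z).
\end{align*}
For a link $(m,n)$, any fixed neighborhood of $B_m\cup B_n$ lies in $B(C_n,5\Delta Q)$. On that ball the congruence defining a wall with bounded $i$ is an equality, by \eqref{eq:K}.

For each class of links $b=(m,n)$, choose independently and uniformly an integer vector $\varphi_b\in[L/d,\,L/d+L/10d^2]^{d-1}$, and let $\Sigma\varphi_b$ be the sum of its coordinates. Let $\zeta_b=(qR_m,qR_n,\varphi_b)$, omitting the first entry for loops. As $b$ ranges over the classes of one color, the $\zeta_b$ are independent. The functions
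\[
\Theta_{b,\ell,i}(u)=J\bigl(\Lambda_\ell(u-C_n)+(\varphi_b,\ k_\ell(qR_n+i)-\Sigma\varphi_b)\bigr)
\]
then form a wave, and the sets $H(n,\ell,i)$ form a wall system, as do the sets $H(m,\ell,i)$. For bounded $i$ we have
\begin{equation}\label{eq:one}
\Theta_{b,\ell,i}=1\quad\text{on }H(n,\ell,i)\cap B(C_n,5\Delta Q).
\end{equation}
Indeed, on this set the coordinates of the argument of $J$ add up to $0$. By \eqref{eq:K} the first $d-1$ of them are positive and have sum less than $L$. Add $L$ to the last one and apply lemma \ref{lem:J}.

Let $\Theta^\eta_{b,\ell,i}$ be the shears of this wave about the walls $H(n,\ell,i)$. Their matrices $\Lambda$ do not depend on $i$, so there are finitely many. Let $r_0\geq1$ be an integer bounding the norms of all exponents in the corresponding sets $\PP(\Lambda)$, and put
\[
t_0=16(r_0+\sqrt d)/\theta^2,\qquad R=2t_0+\sqrt d,\qquad T=\lceil R\rceil+2r_0 .
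\]
The \emph{thick walls} of $n$ are $W(n,\ell)=\bigcup_{|i|\leq qT}H(n,\ell,i)$. With probability tending to $1$,
\begin{equation}\label{eq:sep}
W(n,\ell)\cap W(n',\ell)=\emptyset\quad\text{for all $\ell$ and all inequivalent $n,n'$}.
\end{equation}
The \emph{plate} of a link $(m,n)$ with normal $\ell$ is $B_m\cap W(n,\ell)$. This is where $n$ will be able to read the bit of $m$.

\medskip
The \textbf{data layers} are indexed by \emph{tracks} $\tau=(\lambda,\ell,i,\eta)$, where $\lambda$ is a link color, $\ell\in\LL$, $|i|\leq qT$ and $\eta\in E$. The set of tracks is independent of $Y$. Write $\Theta_{b,\tau}=\Theta^\eta_{b,\ell,i}$, and let $\Lambda_\tau$ be the matrix of this wave. For $y\in Y$ define
\[
x_\tau=\sum_{b=(m,n)\text{ of color }\lambda}\xi_m(y)\,1_{B_m}\Theta_{b,\tau},\qquad
\dec_{\lambda,\ell}=\sum_{|i|\leq qT}\maj_\eta x_{(\lambda,\ell,i,\eta)} .
\]
The first sum runs over all links of color $\lambda$, and is locally finite. Group equivalent links together and apply lemma \ref{lem:maj}. With \eqref{eq:one} and \eqref{eq:sep}, this gives
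\begin{equation}\label{eq:dec}
\dec_{\lambda,\ell}=\xi_m\quad\text{on the plate with normal $\ell$ of any link $(m,n)$ of color $\lambda$.}
\end{equation}

\medskip
The \textbf{skeleton} records the geometry, and does not depend on $y$. Order $\LL$ arbitrarily. Let the \emph{face} $F(m,\ell)$ consist of the $u\in\Z^d$ such that $\bigl|\|u-C_m\|-R_m\bigr|\leq r_0$ and $\ell$ is the first element of $\LL$ with $\ip{u-C_m}\ell=\|u-C_m\|$. The skeleton consists of the following $L$-periodic functions:
\begin{itemize}
\item $\Pi_{\lambda,\ell}$, the indicator of the union of the plates with normal $\ell$ of links of color $\lambda$;
\item $F_{\chi,\ell}$, the indicator of the union of the faces $F(m,\ell)$ with $\chi(m)=\chi$;
\item $\Xi_{\tau,\ell}=\sum_b1_{W(m,\ell)}\Theta_{b,\tau}$, for any track $\tau$ and any $\ell\in\LL$, summed over the classes of links $b=(m,n)$ having the color of $\tau$.
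\end{itemize}

We must store these without creating non-expansive half-spaces outside $U$. Consider a function $\Z^d\to\F_p$ that is defined for every network, every $k$ and every outcome of the random choices. Call it \emph{safe} if there are a subshift $X'$ over some $\F_p^I$, with $\NE(X')\subseteq U$, and a block code $\pi$, both independent of the network and of $k$, with the following property. For each network, with probability tending to $1$, the function equals $\pi(z)$ for an $L$-periodic $z\in X'$ whose support has density $O(L^{-\alpha})$. There are two ways to obtain safe functions.
\begin{enumerate}
\item[(A)] A fixed block code applied to finitely many safe functions gives a safe function.
\item[(B)] Let $\Lambda$ be a fixed admissible matrix, and let $x$ be $L$-periodic with support of density $O(L^{-\alpha})$. If $P(\sigma)x$ is safe for every $P\in\PP(\Lambda)$, then $x$ is safe.
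\end{enumerate}
For (A), take the product of the subshifts. For (B), let $P(\sigma)x=\pi_P(z)$ with $z$ in one such product $X'$, and consider the subshift of all pairs in $X'\times\F_p^{\Z^d}$ that satisfy these equations. Suppose that two pairs agree on a half-space $\{\ip\cdot\omega>0\}$ with $\omega\notin U$. Their first components are then equal, so the difference of their second components is annihilated by every $P(\sigma)$. If this difference is non-zero, choose a point of its support at which $\ip\cdot\omega$ is nearly maximal, and place there the unique minimizing exponent from lemma \ref{lem:rel}. The resulting relation has exactly one non-zero term, which is impossible.

\begin{lem}\label{lem:safe}
The functions $\Pi_{\lambda,\ell}$, $F_{\chi,\ell}$ and $\Xi_{\tau,\ell}$ are safe.
\end{lem}

\begin{proof}
All sums are over the classes of links of one color.

\emph{Step 1: for a wave $\Theta_b$ and a wall system $H_b$, the function $\sum_b1_{H_b}\Theta_b$ is safe.} Each $\sum_b\Theta_b^\eta$ is safe by lemma \ref{lem:rel} and (B). Now use lemma \ref{lem:maj} with $\phi_b=1$, and (A). Summing over the walls that make up $W(m,\ell)$, we see that $\Xi_{\tau,\ell}$ is safe.

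\emph{Step 2: stripes.} Let $\phi_b$ be the indicator of the set where $g(u)$ is congruent modulo $L$ to an element of $(s_b,s_b']$. Here $0<s'_b-s_b<L$, and $g\equiv s_b$ and $g\equiv s'_b$ define wall systems. We claim that $\sum_b\phi_b\Theta_b$ is safe for any wave. If $\Lambda$ is the matrix of the wave and $P\in\PP(\Lambda)$, then $P(\sigma)\Theta_b=0$, so
\[
P(\sigma)\Bigl(\sum_b\phi_b\Theta_b\Bigr)(u)=\sum_wP_w\sum_b\bigl(\phi_b(u+w)-\phi_b(u)\bigr)\Theta_b(u+w).
\]
By telescoping, $\phi_b(u+w)-\phi_b(u)$ is a linear combination of the indicators of the conditions $g(u+w)\equiv s_b+j$ and $g(u+w)\equiv s'_b+j$, where $|j|\leq|g(w)|$, with coefficients depending only on $g(w)$. So the right-hand side is a fixed linear combination of translates of functions from step 1, and (B) applies.

Apply this to the shears of $\Theta_{b,\ell,i}$ and take the majority. By lemma \ref{lem:maj},
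\begin{equation}\label{eq:stripe}
\sum_b\phi_b\,1_{H(n,\ell,i)}\Theta_{b,\ell,i}\quad\text{is safe.}
\end{equation}

\emph{Step 3: bounded pieces of walls.} Fix $\ell$, $|i|\leq qT$, and integers $j_{\ell'}$ for $\ell'\in\LL$. For $b=(m,n)$ let
\[
O_b=\{u\in\Z^d:q\ip{u-C_m}{\ell'}\leq qR_m+j_{\ell'}\text{ for all }\ell'\in\LL\}.
\]
By \eqref{eq:K}, the set $O_b+L\Z^d$ is the intersection of the following $d+|\LL|$ stripes. The first $d$ require each coordinate of $u-C_m$ to lie, modulo $L$, in $(-\lceil3\Delta Q\rceil,\lceil3\Delta Q\rceil]$. The others require $q\ip{u-C_m}{\ell'}-qR_m-j_{\ell'}$ to lie, modulo $L$, in $(-\lfloor L/2\rfloor,0]$. Multiply together the corresponding functions \eqref{eq:stripe}. The walls $H(n,\ell,i)$ are disjoint by \eqref{eq:sep}, and $\Theta_{b,\ell,i}=1$ on $O_b\cap H(n,\ell,i)$ by \eqref{eq:one}. So the product is the indicator of $\bigcup_b(O_b\cap H(n,\ell,i))+L\Z^d$, and this indicator is safe.

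Taking all $j_{\ell'}=0$ and summing over $|i|\leq qT$ gives $\Pi_{\lambda,\ell}$. For $F_{\chi,\ell}$, use the loops of color $(\chi,\chi)$, take $j_{\ell'}=i-1$ if $\ell'$ precedes $\ell$ and $j_{\ell'}=i$ otherwise, and sum over $|i|\leq qr_0$.
\end{proof}

Fix one subshift $X'$ that serves for all the functions in lemma \ref{lem:safe}. Using the block codes, we can speak of $\Pi_{\lambda,\ell}$, $F_{\chi,\ell}$ and $\Xi_{\tau,\ell}$ for any $z\in X'$.

\medskip
We next find the \textbf{local rules} obeyed by the data. Let $\tau$ be a track of color $(\chi,\chi')$, let $P\in\PP(\Lambda_\tau)$, and put
\[
\Gamma_{\tau,P,\ell}=F_{\chi,\ell}\cdot P(\sigma)\bigl(\Pi_{(\chi,\chi),\ell}\,\Xi_{\tau,\ell}\bigr).
\]
If $\Gamma_{\tau,P,\ell}(u)\neq0$ then $u\in F(m,\ell)$ for a unique node $m=m(u,\ell)$ of color $\chi$, by \eqref{eq:sep}. We claim that
\begin{equation}\label{eq:defect}
P(\sigma)x_\tau(u)=\sum_{\ell:\ \Gamma_{\tau,P,\ell}(u)\neq0}\Gamma_{\tau,P,\ell}(u)\,\xi_{m(u,\ell)} .
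\end{equation}
A link $b=(m,n)$ contributes $\xi_mP(\sigma)(1_{B_m}\Theta_{b,\tau})(u)$ to the left-hand side. This is zero unless $u$ lies in one of the disjoint faces of $m$, since otherwise $1_{B_m}$ is constant on $B(u,r_0)$. If $u\in F(m,\ell)$, then the lattice points of $B(u,r_0)$ lie in $W(m,\ell)$. On them $1_{B_m}=\Pi_{(\chi,\chi),\ell}$ and $\Theta_{b,\tau}=\Xi_{\tau,\ell}$, by \eqref{eq:sep}. If a node $m$ of color $\chi$ begins no link of color $(\chi,\chi')$, then $\Xi_{\tau,\ell}$ vanishes on $W(m,\ell)$. This proves \eqref{eq:defect}.

To make \eqref{eq:defect} a local rule, we must read the bits from the configuration. If $\Pi_{(\chi,\chi),\ell}(u)=1$, put $\rd_{\chi,\ell}(u)=\dec_{(\chi,\chi),\ell}(u)$. Otherwise put
\[
\rd_{\chi,\ell}(u)=1-\prod_{\chi':\ \Pi_{(\chi',\chi),\ell}(u)=1}\dec_{(\chi',\chi),\ell}(u)
\]
if there is at least one such $\chi'$, and leave it undefined if there is none. Whether it is defined depends only on the skeleton. Its value depends only on the skeleton and the data at $u$.

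\begin{lem}\label{lem:read}
Let $u\in F(m,\ell)$ and $\chi=\chi(m)$.
\begin{enumerate}
\item If $|u'-u|\leq R$ and $\rd_{\chi,\ell}(u')$ is defined, then it equals $\xi_m$.
\item For every unit vector $\omega\notin U$ there is such a $u'$ with $\ip{u'-u}\omega\geq r_0+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $u'\in W(m,\ell)$. Suppose that $u'$ lies in the plate with normal $\ell$ of a link $(m',n)$ with $\chi(n)=\chi$. Then $n$ is equivalent to $m$ by \eqref{eq:sep}. Both $C_n$ and $C_m$ are within $5\Delta Q$ of $u'$, so $n=m$ by \eqref{eq:K}. If the loop is among these links, the claim is \eqref{eq:dec}. Otherwise it follows from \eqref{eq:dec} and \eqref{eq:nand}, since when $m$ is a gate, \eqref{eq:gate} shows that $u'$ lies in the bodies of all its parents.

(2) Let $e=\omega-\ell$. Then $\theta/2\leq|e|\leq2$ and $\ip e\omega=-\ip e\ell=|e|^2/2$. Let $u'$ be a lattice point nearest to $u+t_0e$. Then $|u'-u|\leq R$ and
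\[
\ip{u'-u}\omega\geq t_0\theta^2/8-\sqrt d\geq r_0+1 .
\]
Since $u'\in W(m,\ell)$, it suffices to show that $u'$ lies in the body of $m$ or of a parent of $m$. Let $z=(u-C_m)/\|u-C_m\|$. If $m$ is a gate or $z\in\mathcal Z$, this follows from \eqref{eq:gate} or \eqref{eq:mem}, because $\mu Q\to\infty$.

Otherwise $|z|<1+\varepsilon$, and we show that $u'\in B_m$. Let $\ell'\in\LL$. If $\ip z{\ell'}<1-\varepsilon$, then
\[
\ip{u'-C_m}{\ell'}\leq(1-\varepsilon)(R_m+r_0)+R\leq R_m
\]
for large $k$. If $\ip z{\ell'}\geq1-\varepsilon$, then $|z-\ell'|^2\leq5\varepsilon=(\theta/16)^2$. The same bound holds for $\ell$, so $|\ell'-\ell|\leq\theta/8\leq|e|/4$. Hence $\ip e{\ell'}\leq-|e|^2/4\leq-\theta^2/16$, and
\[
\ip{u'-C_m}{\ell'}\leq R_m+r_0-t_0\theta^2/16+\sqrt d=R_m .\qedhere
\]
\end{proof}

We can now \textbf{define $M$}. A configuration consists of a point $z\in X'$, a \emph{marker layer} annihilated by $\PP(\Lambda_\ell)$ for each $\ell\in\LL$, and a layer $x_\tau\in\F_p^{\Z^d}$ for each track $\tau$. The symbol $0$ is the one in which all layers vanish. For each track $\tau$ of color $(\chi,\chi')$, each $P\in\PP(\Lambda_\tau)$ and each $u\in\Z^d$, we impose two conditions. In both, $\ell$ ranges over the normals with $\Gamma_{\tau,P,\ell}(u)\neq0$.
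\begin{enumerate}
\item[(M1)] For each $\ell$ and each unit vector $\omega\notin U$, there is a point $u_\ell\in B(u,R)$ at which $\rd_{\chi,\ell}$ is defined and $\ip{u_\ell-u}\omega\geq r_0+1$.
\item[(M2)] For every choice of points $u_\ell\in B(u,R)$ at which $\rd_{\chi,\ell}$ is defined,
\[
P(\sigma)x_\tau(u)=\sum_\ell\Gamma_{\tau,P,\ell}(u)\rd_{\chi,\ell}(u_\ell).
\]
\end{enumerate}
These are local conditions that make no reference to $Y$. By \eqref{eq:defect} and lemma \ref{lem:read}, the skeleton and data constructed from any $y\in Y$ satisfy them. In particular $M$ is non-empty, since $Y$ may be a single point.

\begin{lem}\label{lem:det}
$\NE(M)\subseteq U$.
\end{lem}

\begin{proof}
Let $\omega\notin U$, and suppose that two points of $M$ have a non-empty difference set on which $\ip\cdot\omega$ has finite supremum $h$. They have the same $z$, because $\NE(X')\subseteq U$, and the same markers, by the argument for (B).

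For each $\tau$ choose $P_\tau\in\PP(\Lambda_\tau)$ with a unique exponent $w_\tau$ minimizing $\ip\cdot\omega$. Let $0<g<1$ be such that, for every $\tau$, all other exponents $w$ of $P_\tau$ satisfy $\ip{w-w_\tau}\omega\geq g$. The two points differ in some track $\tau$ at some $u_0$ with $\ip{u_0}\omega>h-g$. Apply (M2) to both of them at $u=u_0-w_\tau$, with $P=P_\tau$ and with the points $u_\ell$ given by (M1). These satisfy $\ip{u_\ell}\omega\geq\ip{u_0}\omega+1>h$, so the right-hand sides agree. On the left, every term other than $x_\tau(u_0)$ is also evaluated at a point where $\ip\cdot\omega>h$. So the values of $x_\tau(u_0)$ agree, a contradiction.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:main}]
Let $Y$ and $r$ be given. Let $\Phi y$ consist of the $L$-periodic point $z\in X'$ from lemma \ref{lem:safe}, the data layers $x_\tau$ defined by $y$, and the markers
\[
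u\mapsto J(\Lambda_\ell(u-t_\ell)+h^*).
\]
Here $h^*\in\Z^d$ has coordinates $L/d+O(1)$ that add up to $L$, and the $t_\ell$ are uniform modulo $L$ and independent of each other and of all earlier choices. Then $\Phi y\in M$.

Condition (1) of definition \ref{def:sim} holds with $j=\rho K$, so that $s=Q/\rho$, which exceeds $2$ for large $k$. The symbol $\Phi y(u)$ depends only on the bits of the nodes whose bodies contain $u$, and hence only on $y$ within a bounded distance of $u/s$. Conversely, if $y(w)\neq y'(w)$, then some memory node near $w/\rho$ carries different bits for $y$ and $y'$. By \eqref{eq:dec}, $\Phi y$ and $\Phi y'$ differ on the plates of its loop. So condition (2) holds.

For (a), suppose that $\Phi y$ and $\sigma^t\Phi y'$ agree on a half-space. Then $z=\sigma^tz$, since both are periodic. So translation by $t$ preserves the union of the plates of color $(\chi_0,\chi_0)$. This union has the form $O+L\Z^d$, where $O$ is non-empty and has diameter less than $L/4$. Hence $t\in L\Z^d$.

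All layers of all the points $\Phi y$ vanish outside one $L$-periodic set of density $O(L^{-\alpha})$. Therefore, with probability tending to $1$, for each $\ell$ all layers other than the $\ell$-th marker vanish on $B(t_\ell,r)$. That marker equals $1$ at $t_\ell$. If $|w|\leq r$ and $\ip w\ell>0$, then $h^*+\Lambda_\ell w$ has positive coordinates with sum less than $L$, so the marker vanishes at $t_\ell+w$. With lemma \ref{lem:poly} this gives (c).

Finally, for large $k$ the periodic set just mentioned has density less than $1/r$ and misses some ball of radius $r$ centered at a lattice point. Composing $\Phi$ with a shift gives (b), and preserves the other properties.
\end{proof}

\section{Realizing prescribed sets of half-spaces}\label{sec:real}

We now prove the theorem. Let $\theta_n=4^{-n}$, and let $M_n$ be the subshift given by proposition \ref{prop:main} for $\theta_n$. Since $\NE(M_{n+1})\subseteq N^{\theta_n/4}$, for any $r_n\geq1$ there is a simulation $\Phi_n:M_{n+1}\to M_n$ satisfying (a)--(c) with $r=r_n$. Put
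\[
\Psi_n=\Phi_1\circ\dots\circ\Phi_n:M_{n+1}\to M_1,\qquad\Psi_0=\mathrm{id},
\]
and let $A_n$ be the union of the sets $D(\Psi_ny,\Psi_ny')$ over $y,y'\in M_{n+1}$. By definition \ref{def:sim}(1) this set is periodic. Outside it, $\Psi_ny$ is periodic and independent of $y$.

We choose the $r_n$ inductively. Let $s,j,\beta$ be the constants of $\Psi_{n-1}$. The set $A_n$ lies within distance $\beta$ of $s$ times the set in (b). So we can take $r_n$ large enough that
\begin{gather}
A_n\text{ has density less than }1/n\text{ and is disjoint from }B(0,n),\label{eq:toep}\\
s(r_n-j\sqrt d)>2\beta+(2\beta+1)n.\label{eq:room}
\end{gather}
The compact sets $\Psi_n(M_{n+1})$ decrease. Let $x$ be a point in their intersection and $X$ its orbit closure. By injectivity there are unique $x_n\in M_n$ with $x=\Psi_{n-1}x_n$, and they satisfy $x_n=\Phi_nx_{n+1}$.

\begin{lem}
$X$ is minimal and uniquely ergodic, and the action on it is free.
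\end{lem}

\begin{proof}
By \eqref{eq:toep}, $x$ is a regular Toeplitz configuration, and the first two assertions follow as in \cite{JK}. Namely, the pattern of $x$ on $B(0,n)$ recurs along a subgroup of finite index, so $X$ is minimal. Also, $x$ agrees with a periodic configuration outside a periodic set of density less than $1/n$. So every pattern has a frequency in $x$, uniformly over translates of large cubes, and $X$ is uniquely ergodic.

If $\sigma^t$ fixes a point of $X$, then by minimality it fixes $x=x_1$. Let $s_n\geq2$ be the scale of $\Phi_n$. By (a), definition \ref{def:sim}(1) and injectivity, $t/s_1$ is an integer vector and $\sigma^{t/s_1}x_2=x_2$. Continuing, $t/(s_1\cdots s_n)\in\Z^d$ for all $n$, so $t=0$.
\end{proof}

\begin{lem}
$\NE(X)\subseteq N$.
\end{lem}

\begin{proof}
Let $X_n$ be the orbit closure of $x_n$, and let $L$ be the period of $\Phi_n$. Every point of $X_n$ has the form $\sigma^t\Phi_ny$ with $y\in X_{n+1}$ and $t\in\{0,\dots,L-1\}^d$, because such points form a closed invariant set. Suppose that two distinct points $\sigma^t\Phi_ny$ and $\sigma^{t'}\Phi_ny'$ agree on $\{\ip\cdot v>0\}$. By (a) we have $t=t'$. So $y\neq y'$, and by definition \ref{def:sim}(2) the form $\ip\cdot v$ is bounded above on $D(y,y')$. Thus $\NE(X_n)\subseteq\NE(X_{n+1})$. It follows that $\NE(X)\subseteq\NE(M_n)\subseteq N^{\theta_n}$ for every $n$, and $N$ is closed.
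\end{proof}

\begin{lem}
$N\subseteq\NE(X)$.
\end{lem}

\begin{proof}
Suppose that $v\in N\setminus\NE(X)$. Since $\NE(X)$ is closed, lemma \ref{lem:climb} gives a constant $R$ valid for a neighborhood $\Omega$ of $v$. Take $n\geq R$ so large that the vector $\ell$ given by (c) for $\Phi_n$ and $v$ lies in $\Omega$, and let $t$ be the accompanying point. Let $s,j,\beta$ be the constants of $\Psi_{n-1}$, and put $r'=r_n-j\sqrt d$.

Choose $w\in j\Z^d$ with $|t+w|\leq j\sqrt d$. By (b), $\sigma^wx_n$ is $0$ on $B(t,r')$. By (c), the set $D(x_n,\sigma^wx_n)$ therefore contains $t$, and $\ip{u-t}\ell\leq0$ for all its points $u\in B(t,r')$. Now apply $\Psi_{n-1}$. The set $D=D(x,\sigma^{sw}x)$ contains a point within distance $\beta$ of $st$, and
\[
\ip{u-st}\ell\leq\beta\quad\text{for all }u\in D\cap B(st,sr'-\beta).
\]
Start from that point and apply lemma \ref{lem:climb} in the direction $\ell$, $2\beta+1$ times. We reach a point $u\in D$ with $\ip{u-st}\ell>\beta$ and $|u-st|\leq\beta+(2\beta+1)n$. By \eqref{eq:room} this point lies in $B(st,sr'-\beta)$, a contradiction.
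\end{proof}

Together these three lemmas prove the theorem.

\end{document}
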